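\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ex}{ex}
\newcommand{\R}{\mathbb{R}}

\title{Tverberg points of extremal configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tverberg's theorem \cite{Tve66} says that any $r(d+1)+1$ points in
$\R^d$ can be divided into $r+1$ parts whose convex hulls have a
common point. Kalai's cascade conjecture from 1974 predicts that one
point can be spared whenever the set $T_r$ of points common to $r$
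parts fails to be $d$-dimensional. We prove this for all $r$ and $d$,
with no general position assumption: $r(d+1)$ points without a
Tverberg partition into $r+1$ parts are the vertices of $r$ simplices
with a common interior point. In particular, $2d+2$ points in $\R^d$
have either a $d$-dimensional set of Radon points or a Tverberg
partition into three parts. We also show that $d$ points can be spared
when $T_r$ is finite. The main tool is an identity in which the degrees
of certain piecewise linear maps, weighted by determinants, add up to a
positive number.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A basic question of combinatorial convexity is how many disjoint
parts of a finite point configuration can have intersecting convex
hulls. It has been studied for colored points, for continuous maps,
with tolerance, and with prescribed dimension of the intersection; see
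the surveys \cite{BK22,BS18}. Throughout, $X$ is a finite family of
points in $\R^d$, with repetitions allowed. A \emph{Tverberg
$r$-partition} of $X$ consists of $r$ pairwise disjoint subfamilies
whose convex hulls have a common point, and $T_r(X)$ is the set of all
common points obtained in this way. It is a finite union of polytopes,
and we put $\dim\emptyset=-1$. The elements of $T_2(X)$ are the
\emph{Radon points} of $X$. The fundamental result of the subject is
due to Tverberg.

\begin{thm}[\cite{Tve66}]\label{thm:Tverberg}
If $X\subset\R^d$ has at least $(r-1)(d+1)+1$ points, then
$T_r(X)\neq\emptyset$.
\end{thm}

The bound is sharp. We call $X$ \emph{extremal} if $|X|=r(d+1)$ and
$T_{r+1}(X)=\emptyset$. A generic family of $r(d+1)$ points is
extremal, and so are many degenerate ones.

In 1974 Kalai proposed a strengthening of
Theorem~\ref{thm:Tverberg}, known as the ``cascade conjecture''
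\cite[Section~5]{BK22}.

\begin{conj}\label{conj:cascade}
Every finite family $X\subset\R^d$ satisfies
$\sum_{j=1}^{|X|}\dim T_j(X)\geq 0$.
\end{conj}

Since $T_1(X)\supset T_2(X)\supset\ldots$, the conjecture says that a
loss of dimension at one level has to be paid for at the later levels.
In particular it contains the following statement, which is singled
out in \cite[Conjecture~2]{Sob26}.

\begin{conj}\label{conj:top}
Let $r\geq2$ and $0\leq k\leq d-1$. If $X\subset\R^d$ has
$(r-1)(d+1)+k+2$ points and $\dim T_r(X)\leq k$, then
$T_{r+1}(X)\neq\emptyset$.
\end{conj}

Few cases have been confirmed. Kadari proved the cascade conjecture in
the plane (see \cite{BK22}), and Sober\'on \cite{Sob26} proved it for
configurations whose set of Radon points is $0$-dimensional. There are
also analogues in which $T_r(X)$ is replaced by a larger set, namely by
a Tukey depth region in the work of Schnider \cite{Sch23} and by a
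Tverberg core in \cite{Sob26}. Under general position hypotheses the
dimension of $T_r(X)$ was studied by Reay \cite{Rea68} and Roudneff
\cite{Rou01}. As noted in \cite{Sob26}, Conjecture~\ref{conj:top} has
remained open even for small $r$ and $d$.

The purpose of this paper is to prove both extreme cases, $k=d-1$ and
$k=0$, of Conjecture~\ref{conj:top} for all $r$ and $d$. The case
$k=d-1$ is our main result (Theorems~\ref{thm:radon} and
\ref{thm:main}). It is a structure theorem for the equality case of
Theorem~\ref{thm:Tverberg}: \emph{every extremal configuration splits
into $r$ simplices of dimension $d$ with a common interior point.}
For the intermediate values $1\leq k\leq d-2$ we do not prove
Conjecture~\ref{conj:top}, but only a weaker statement
(Theorem~\ref{thm:weak}).

One might expect the main result to follow from the generic case by
passing to a limit. However, a common interior point need not survive
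in the limit, even when the simplices remain nondegenerate. For
instance, the family consisting of $\pm e_1,\ldots,\pm e_d$ and two
copies of the origin splits into two $d$-simplices, and yet the origin
is its only Radon point. The absence of a Tverberg $(r+1)$-partition
has to be used in an essential way.

We use it to attach a mapping degree to each $r$-coloring of $X$. A
nonzero degree forces the color classes to overlap, while a nonzero
determinant forces them to be simplices. The key step
(Theorem~\ref{thm:degree}) is that the sum of the products of these
two numbers, over all colorings, is positive.

\section{Radon points of $2d+2$ points and the maps $\Psi_{A,B}$}
\label{sec:radon}

We begin with the case $r=2$, where the idea of the proof can be seen
with little notation. Let $X=(a_1,\ldots,a_n)$ with $n=2d+2$, and put
$p_i:=(a_i,1)\in\R^{d+1}$. We write $[n]=\{1,\ldots,n\}$, and
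$x^{+}=\max(x,0)$, $x^{-}=\max(-x,0)$ for a real number $x$.

An ordered partition $(A,B)$ of $[n]$ is tested against a third part,
which may take any point away from $A$ or from $B$. A vector $x\in\R^n$
describes such a situation. If $x_i>0$, the point $a_i$ stays in its
own part with weight $x_i$. If $x_i<0$, it moves to the third part with
weight $|x_i|$. Comparing the three weighted sums gives a piecewise
linear map $\Psi_{A,B}:\R^n\to\R^{d+1}\times\R^{d+1}\cong\R^n$,
$$
\Psi_{A,B}(x):=\Bigl(\,\sum_{i\in A}x_i^+p_i-\sum_{i=1}^n x_i^-p_i,\ \
\sum_{i\in B}x_i^+p_i-\sum_{i=1}^n x_i^-p_i\Bigr).
$$
Three properties of this map are relevant.
\begin{enumerate}
\item A nontrivial zero of $\Psi_{A,B}$ is a Tverberg $3$-partition.
Hence the map has a well defined degree if $T_3(X)=\emptyset$.
\item If the degree is nonzero, then the map is onto. This forces the
convex hulls of the two parts to meet in their relative interiors.
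\item On the positive orthant the map is linear. Its determinant
$D(A,B)$ is nonzero exactly when both parts are $d$-simplices.
\end{enumerate}
So we need one partition for which the degree and the determinant are
both nonzero. It is provided by the identity
\begin{equation}\label{eqn:model}
\sum_{(A,B)}D(A,B)\cdot\deg\Psi_{A,B}=\sum_{C\ni z}|\det C| .
\end{equation}
Here $z\in\R^n$ is generic, and $C$ runs over the $3^n$ cones obtained
by distributing the points among the three parts.

For example, let $d=0$ and $n=2$. The partitions $(\{1\},\{2\})$ and
$(\{2\},\{1\})$ have $D=\deg=1$ and $D=\deg=-1$ respectively, and the
other two partitions have $D=0$. On the right hand side, the vectors
$(1,0)$, $(0,1)$, $(-1,-1)$ divide the plane into three sectors, and
each sector occurs twice, with $|\det C|=1$. Both sides are equal
to~$2$.

In every dimension the identity (\ref{eqn:model}) leads to the
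following result.

\begin{thm}[Radon points of $2d+2$ points]\label{thm:radon}
Any $2d+2$ points in $\R^d$ either have a Tverberg partition into three
parts, or can be split into two $d$-simplices with a common interior
point.
\end{thm}

This is the case $r=2$ of Theorem~\ref{thm:main}, so we do not prove it
separately. The identity itself does not depend on the special form of
the vectors, and we establish it in a more general setting.

\section{The complex $\Omega$ of colored cones}
\label{sec:complex}

Let $E$ be a real vector space of dimension $N$, with a fixed basis
that is used to compute determinants and to orient $E$.

\begin{definition}\label{def:balanced}
A \emph{balanced system} in $E$ is a family of vectors $u_{ij}\in E$,
where $i\in[N]$ and $j\in\{0,1,\ldots,r\}$, such that
$$
u_{i0}+u_{i1}+\ldots+u_{ir}=0\quad\text{for all } i\in[N].
$$
For a \emph{coloring} $s:[N]\to\{0,1,\ldots,r\}$ put
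$$
C(s):=\cone\{u_{i,s(i)}\mid i\in[N]\},\qquad
D(s):=\det\bigl(u_{1,s(1)},\ldots,u_{N,s(N)}\bigr).
$$
The coloring $s$ is \emph{basic} if $D(s)\neq0$.
\end{definition}

\begin{definition}\label{def:omega}
The space $\Omega$ consists of the pairs $(x,s)$, where
$x\in\R_{\geq0}^N$ and $s$ is a coloring, with $(x,s)$ and $(x,s')$
identified whenever $s$ and $s'$ agree on the support of $x$. Let
$$
\Phi:\Omega\to E,\qquad \Phi(x,s):=\sum_{i=1}^N x_iu_{i,s(i)} .
$$
The system is \emph{zero-free} if $\Phi(x,s)=0$ implies $x=0$.
\end{definition}

From now on the letter $\sigma$ denotes a coloring $[N]\to[r]$, that
is, one which avoids the color $0$. For $J\subset[N]$ let $\sigma_J$ be
obtained from $\sigma$ by giving the color $0$ to the elements of $J$.
The $2^N$ orthants of $\Omega$ that belong to the colorings $\sigma_J$
fit together to form a copy of $\R^N$. The restriction of $\Phi$ to
this copy is
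\begin{equation}\label{eqn:psi}
\Psi_\sigma:\R^N\to E,\qquad
\Psi_\sigma(x)=\sum_{i=1}^N\bigl(x_i^+u_{i,\sigma(i)}+x_i^-u_{i0}\bigr).
\end{equation}

The space $\Omega$ is the cone over the $N$-fold join of $r+1$ points,
which is the rainbow complex of a simplex in the sense of
\cite{dLZ08}. The lexicographic shelling considered there exhibits this
join as a wedge of $r^N$ spheres, one for each $\sigma$, and our copies
of $\R^N$ are the cones over these spheres. The next lemma says that
the numbers $D(s)$ are the coefficients of a cycle, and it expresses
this cycle through the spheres.

\begin{lem}\label{lem:expand}
Let $s$ be a coloring and let $J=s^{-1}(0)$. Then
$$
D(s)=(-1)^{|J|}\sum_{\sigma:\ \sigma_J=s}D(\sigma).
$$
\end{lem}

\begin{proof}
For each $i\in J$ substitute $u_{i0}=-(u_{i1}+\ldots+u_{ir})$, and
expand the determinant by multilinearity.
\end{proof}

\section{Coverings and degrees of balanced systems}
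\label{sec:degree}

Degree and parity arguments for cross-polytopes mapped by colorful
vectors are a known tool in the study of colorful simplicial depth
\cite{BM07,DHST06}. Maps of the form (\ref{eqn:psi}) and their degrees
are also standard in linear complementarity theory \cite{CPS92}. What
we add is the weighting by determinants, which takes care of the
degenerate cones.

\subsection{Covering by basic cones}

We first record a relative of the colorful Carath\'eodory theorem
\cite{Bar82}. It does not require the system to be zero-free.

\begin{prop}\label{prop:cover}
Consider a balanced system, a possibly empty set $I\subset[N]$, and a
coloring $\tau$ of $I$ that extends to a basic coloring of $[N]$. Then
every $z\in E$ can be written as $z=\sum_i x_iu_{i,s(i)}$, where $s$ is
a basic coloring extending $\tau$, and $x_i\geq0$ for all $i\notin I$.
\end{prop}

\begin{proof}
The vectors $u_{i,\tau(i)}$, $i\in I$, are linearly independent. In the
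quotient of $E$ by their span, the vectors $u_{ij}$ with $i\notin I$
form a balanced system, whose basic colorings correspond to the basic
extensions of $\tau$. Hence we may assume that $I=\emptyset$ and
$N\geq1$.

Let $U$ be the union of the cones $C(s)$ with $s$ basic. It is closed
and has nonempty interior. Suppose that $U\neq E$. Choose a segment
from an interior point of $U$ to a point outside $U$, which misses
every subspace of codimension at least two spanned by some of the
$u_{ij}$. Let $z$ be the last point of the segment that belongs to $U$.
Then $z$ is not an interior point of $U$.

Write $z=\sum_ix_iu_{i,s(i)}$ with $s$ basic and $x\geq0$. Some
coefficient $x_i$ vanishes, and by the choice of the segment only one
does. The vectors $u_{l,s(l)}$, $l\neq i$, span a hyperplane $H$ which
does not contain $u_{i,s(i)}$. Since $\sum_ju_{ij}=0$, some $u_{ij}$
lies strictly on the other side of $H$. Changing the color of $i$ to
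$j$ gives a basic coloring $s'$, and $C(s)\cup C(s')$ is a neighborhood
of $z$. This is a contradiction.
\end{proof}

\subsection{The weighted sum of degrees}

Suppose that the system is zero-free. Then each $\Psi_\sigma$ is
continuous and positively homogeneous, and it vanishes only at the
origin. Hence it is proper and has a degree. Recall that the degree is
the sum of the signs of the Jacobian determinants over the preimages of
any regular value, and that a proper map of nonzero degree is onto.

Call $z\in E$ \emph{generic} if it lies in no proper subspace spanned
by some of the $u_{ij}$.

\begin{thm}\label{thm:degree}
For a zero-free balanced system and every generic $z\in E$,
\begin{equation}\label{eqn:identity}
\sum_{\sigma:[N]\to[r]}D(\sigma)\cdot\deg\Psi_\sigma
=\sum_{s:\ z\in C(s)}|D(s)| .
\end{equation}
Consequently, if the system has a basic coloring, then there is a
coloring $\sigma:[N]\to[r]$ such that $D(\sigma)\neq0$ and
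$\Psi_\sigma$ is onto.
\end{thm}

\begin{proof}
Put $\epsilon(s):=\sgn D(s)$ if $z\in C(s)$, and $\epsilon(s):=0$
otherwise. Since $z$ is generic, $z\in C(s)$ implies that $s$ is basic
and that $z$ is an interior point of $C(s)$.

Fix $\sigma$. On the orthant in which the coordinates in $J$ are
nonpositive and the others are nonnegative, $\Psi_\sigma$ is the linear
map with columns $u_{i,\sigma(i)}$ for $i\notin J$ and $-u_{i0}$ for
$i\in J$. Its determinant is $(-1)^{|J|}D(\sigma_J)$, and it maps the
orthant onto $C(\sigma_J)$. So the orthant contains a preimage of $z$
only if $z\in C(\sigma_J)$, and in that case the preimage is unique and
lies in the interior of the orthant. Thus $z$ is a regular value, and
$$
\deg\Psi_\sigma=\sum_{J\subset[N]}(-1)^{|J|}\,\epsilon(\sigma_J).
$$
We multiply by $D(\sigma)$, sum over $\sigma$, and collect the pairs
$(\sigma,J)$ according to the coloring $s=\sigma_J$. Such a pair
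necessarily has $J=s^{-1}(0)$, so Lemma~\ref{lem:expand} gives
$$
\sum_\sigma D(\sigma)\deg\Psi_\sigma
=\sum_s\epsilon(s)\,(-1)^{|s^{-1}(0)|}
 \sum_{\sigma:\ \sigma_{s^{-1}(0)}=s}D(\sigma)
=\sum_s\epsilon(s)D(s).
$$
This is (\ref{eqn:identity}).

If there is a basic coloring $s$, choose a generic point $z$ in the
full-dimensional cone $C(s)$. The right hand side of
(\ref{eqn:identity}) is then positive. Hence some $\sigma$ has
$D(\sigma)\neq0$ and $\deg\Psi_\sigma\neq0$.
\end{proof}

\section{Tverberg points for any number of parts}
\label{sec:main}

Basic colorings will be supplied by the classical theorem on
independent transversals.

\begin{thm}[Rado \cite{Rad42}]\label{thm:Rado}
Let $U_1,\ldots,U_N$ be finite sets in a vector space. There are
linearly independent vectors $u_1\in U_1,\ldots,u_N\in U_N$ if and only
if $\dim\spn\bigcup_{i\in S}U_i\geq|S|$ for every $S\subset[N]$.
\end{thm}

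Let $X=(a_1,\ldots,a_n)$ be a family in $\R^d$. As before, put
$p_i=(a_i,1)\in\R^{d+1}$, and let $h$ be the last coordinate function
on $\R^{d+1}$. We identify subfamilies of $X$ with subsets of $[n]$.
For $S\subset[n]$ let $\langle S\rangle:=\spn\{p_i\mid i\in S\}$ and
$\rk S:=\dim\langle S\rangle$.

We use Sarkaria's construction \cite{Sar92}, in the form given by
B\'ar\'any and Onn \cite{BO97}, for $r+1$ parts. For $j\in[r]$ let
$u_{ij}\in(\R^{d+1})^r$ have $p_i$ in the $j$-th factor and zero in the
others, and let $u_{i0}:=-(p_i,\ldots,p_i)$. Then $\sum_ju_{ij}=0$.
Given a coloring $s$ and $x\in\R^n$, put
$v_j:=\sum_{i:\,s(i)=j}x_ip_i$. Then
\begin{equation}\label{eqn:sarkaria}
\sum_{i=1}^n x_iu_{i,s(i)}=(v_1-v_0,\ldots,v_r-v_0).
\end{equation}

\begin{thm}[Structure of extremal configurations]\label{thm:main}
Let $r\geq2$ and $d\geq1$, and let $X$ be a family of $r(d+1)$ points
in $\R^d$ with $T_{r+1}(X)=\emptyset$. Then $X$ can be partitioned into
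$r$ affinely independent subfamilies of $d+1$ points each, whose convex
hulls have a common interior point.
\end{thm}

The hypothesis is used in two ways.

\begin{lem}\label{lem:two}
Let $X$ be any finite family with $T_{r+1}(X)=\emptyset$. Then
\begin{enumerate}
\item[(a)] $|S|\leq r\cdot\rk S$ for every $S\subset[n]$;
\item[(b)] the vector {\rm(\ref{eqn:sarkaria})} is nonzero for every
coloring $s$ and every nonzero $x\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The affine hull of a nonempty subfamily $S$ has dimension
$\rk S-1$. If $|S|\geq r\cdot\rk S+1$, then
Theorem~\ref{thm:Tverberg}, applied in this affine hull, gives a
Tverberg $(r+1)$-partition.

(b) If (\ref{eqn:sarkaria}) vanishes, then $v_0=v_1=\ldots=v_r$. The
number $h(v_j)$ is the total weight of the $j$-th color class, so these
weights are equal and therefore positive. Then $v_0/h(v_0)$ is a convex
combination of the vectors $p_i$ in each of the $r+1$ classes, which
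contradicts $T_{r+1}(X)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $n=r(d+1)$ equals the dimension of $E=(\R^{d+1})^r$, so the
vectors $u_{ij}$ form a balanced system with $N=n$. It is zero-free by
Lemma~\ref{lem:two}(b). The vectors $u_{ij}$ with $i\in S$ span
$\langle S\rangle^r$, and this space has dimension
$r\cdot\rk S\geq|S|$ by Lemma~\ref{lem:two}(a). By
Theorem~\ref{thm:Rado} there is a basic coloring.

Theorem~\ref{thm:degree} now gives a coloring $\sigma:[n]\to[r]$ such
that $D(\sigma)\neq0$ and $\Psi_\sigma$ is onto. Let
$A_j:=\sigma^{-1}(j)$. Since $D(\sigma)\neq0$, the vectors $p_i$,
$i\in A_j$, are linearly independent for each $j$. Hence
$|A_j|\leq d+1$, and equality holds because $n=r(d+1)$. So each $A_j$
is the vertex set of a $d$-simplex.

Put $b_j:=\sum_{i\in A_j}p_i$, and choose $x\in\R^n$ with
$\Psi_\sigma(x)=(-b_1,\ldots,-b_r)$. Let $y:=\sum_{i=1}^nx_i^-p_i$. The
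$j$-th component of this equation is
$\sum_{i\in A_j}x_i^+p_i-y=-b_j$, that is,
$$
y=\sum_{i\in A_j}(1+x_i^+)\,p_i\qquad\text{for } j=1,\ldots,r .
$$
All the coefficients are positive. Therefore $y/h(y)=(a,1)$, where $a$
is an interior point of each of the $r$ simplices.
\end{proof}

\begin{cor}\label{cor:top}
Conjecture~\ref{conj:top} holds for $k=d-1$, for all $r$ and $d$.
Conjecture~\ref{conj:cascade} holds, with equality, for every extremal
configuration.
\end{cor}

\begin{proof}
For $k=d-1$ the number of points in Conjecture~\ref{conj:top} is
$r(d+1)$. If $T_{r+1}(X)=\emptyset$, then $\dim T_r(X)=d$ by
Theorem~\ref{thm:main}. It follows that $\dim T_j(X)=d$ for the $r$
values $j\leq r$, while $\dim T_j(X)=-1$ for the remaining $rd$ values
of $j$.
\end{proof}

With fewer points we use Proposition~\ref{prop:cover} in place of
Theorem~\ref{thm:degree}. We obtain Conjecture~\ref{conj:top} with one
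convex set replaced by its affine hull.

\begin{thm}\label{thm:weak}
Let $r\geq2$ and $k\geq0$. Suppose that $X\subset\R^d$ has at least
$(r-1)(d+1)+k+2$ points and that $\dim T_r(X)\leq k$. Then there are
pairwise disjoint subfamilies $A_0,A_1,\ldots,A_r$ such that
$$
Q:=\conv A_1\cap\ldots\cap\conv A_r\neq\emptyset
\qquad\text{and}\qquad \aff Q\cap\conv A_0\neq\emptyset .
$$
\end{thm}

\begin{proof}
A Tverberg $(r+1)$-partition has these properties, so we assume that
$T_{r+1}(X)=\emptyset$. Put $t:=k+2$ and
$\ex(S):=|S|-(r-1)\rk S$. Then $\ex(X)\geq t$. We replace $X$ by an
inclusion-minimal subfamily with $\ex\geq t$, which does not increase
$\dim T_r$. Deleting a point lowers $\ex$ by at most one, so now
$\ex(X)=t$, and $\ex(S)\leq t$ for all $S$. Let $N:=|X|$ and let $R$ be
the span of all the $p_i$. Then $N=(r-1)\dim R+t$.

For a linear map $\pi:R\to\R^t$, we apply to the vectors
$u_{ij}\in R^r$ the linear map
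$$
(y_1,\ldots,y_r)\mapsto(y_1-y_r,\ldots,y_{r-1}-y_r,\pi(y_r)).
$$
The result is a balanced system in the $N$-dimensional space
$R^{r-1}\times\R^t$, and its basic colorings will be called
\emph{$\pi$-basic}. By (\ref{eqn:sarkaria}), the linear combination
associated with a coloring $s$ and with $x\in\R^N$ is
\begin{equation}\label{eqn:projected}
\bigl(v_1-v_r,\ldots,v_{r-1}-v_r,\ \pi(v_r-v_0)\bigr).
\end{equation}
Let $z:=(0,\ldots,0,e_1)$, where $e_1$ is the first unit vector of
$\R^t$.

Call a coloring $\tau:I\to[r]$ of a nonempty set $I\subset[N]$
\emph{admissible} if
\begin{itemize}
\item there are positive weights on $I$ for which $v_1=\ldots=v_r$, and
\item $\tau$ extends to a $\pi$-basic coloring for some $\pi$.
\end{itemize}

\medskip\noindent
{\bf Claim:} An admissible coloring exists.

\medskip\noindent
{\bf Proof of the Claim:} Take $h$ as the first coordinate of $\pi$,
and choose the other coordinates generically. Then
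$\dim\pi(\langle S\rangle)=\min(\rk S,t)$ for all $S$. The vectors of
the system with $i\in S$ span
$\langle S\rangle^{r-1}\times\pi(\langle S\rangle)$, whose dimension is
$$
\min\bigl(r\cdot\rk S,\ (r-1)\rk S+t\bigr)\geq|S|
$$
by Lemma~\ref{lem:two}(a) and by $\ex(S)\leq t$. By
Theorem~\ref{thm:Rado} there is a $\pi$-basic coloring. By
Proposition~\ref{prop:cover} there are a $\pi$-basic coloring $s$ and
$x\geq0$ for which (\ref{eqn:projected}) equals $z$. Then
$v_1=\ldots=v_r$ and $h(v_r)=1+h(v_0)>0$. So the restriction of $s$ to
$\{i\mid x_i>0,\ s(i)\neq0\}$ is admissible, and the Claim is proved.

\medskip
Let $\tau:I\to[r]$ be admissible with $|I|$ as large as possible. Put
$A_j:=\tau^{-1}(j)$ for $j\in[r]$, $A_0:=[N]\setminus I$, and
$V:=\langle A_1\rangle\cap\ldots\cap\langle A_r\rangle$. The common
vector $v_1=\ldots=v_r$ lies in the relative interior of the cone
spanned by each class $A_j$, $j\in[r]$. Hence $Q\neq\emptyset$, and
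$V\cap\{h=1\}=\aff Q\times\{1\}$. Since $Q\subset T_r(X)$, we have
$\dim V\leq k+1<t$.

Suppose that $\aff Q\cap\conv A_0=\emptyset$. Then $V$ is disjoint from
$\conv\{p_i\mid i\in A_0\}$. So, among the linear functionals on $R$
that vanish on $V$, those that are positive at all $p_i$, $i\in A_0$,
form a nonempty open set $\mathcal O$.

Let $s$ be a $\pi$-basic extension of $\tau$. The vectors $x\in\R^N$
with $v_1=\ldots=v_r$ for the coloring $s$ form a $t$-dimensional
space. The map $x\mapsto v_r-v_0$ takes this space isomorphically onto
a subspace $U\subset R$. By (\ref{eqn:projected}), $s$ is $\pi'$-basic
for every $\pi'$ that is injective on $U$. Since $\dim U=t>\dim V$,
some $\varphi\in\mathcal O$ does not vanish identically on $U$. Choose
$\pi':R\to\R^t$ injective on $U$, with first coordinate $\varphi$.

We apply Proposition~\ref{prop:cover} to $\tau$ and $z$ in the system
defined by $\pi'$. It gives a $\pi'$-basic extension $s'$ of $\tau$ and
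a vector $x$, nonnegative on $A_0$, such that
$$
v_1=\ldots=v_r\qquad\text{and}\qquad\varphi(v_r)=1+\varphi(v_0).
$$
The color $0$ occurs only in $A_0$, so $\varphi(v_0)\geq0$ and
$\varphi(v_r)\geq1$. Now add to $x$ a large multiple of the positive
weights belonging to $\tau$. This makes $x$ positive on $I$, and it
adds one and the same vector of $V$ to $v_1,\ldots,v_r$. Thus the
restriction of $s'$ to $I':=\{i\mid x_i>0,\ s'(i)\neq0\}\supset I$ is
admissible, and still $\varphi(v_r)\geq1$. By maximality $I'=I$. But
then $v_r\in V$ and $\varphi(v_r)=0$, a contradiction.
\end{proof}

If $k=0$, then $Q$ is a single point, so $\aff Q=Q$ and
$A_0,\ldots,A_r$ is a Tverberg partition.

\begin{cor}\label{cor:finite}
Conjecture~\ref{conj:top} holds for $k=0$, for all $r$ and $d$: if
$X\subset\R^d$ has $(r-1)(d+1)+2$ points and $T_r(X)$ is finite, then
$T_{r+1}(X)\neq\emptyset$.\qed
\end{cor}

\section{Concluding remarks}\label{sec:concluding}

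Corollaries~\ref{cor:top} and \ref{cor:finite} leave the range
$1\leq k\leq d-2$ of Conjecture~\ref{conj:top} undecided; in $\R^3$
this is the single value $k=1$. The obstacle is visible in
(\ref{eqn:projected}). With fewer than $r(d+1)$ points one has to
project the last component in order to match the dimensions. The
projected system may then have zeros that are not Tverberg partitions,
and Theorem~\ref{thm:degree} no longer applies.

\medskip
Without any hypothesis on $T_{r+1}(X)$, the method still gives a
Tverberg partition all of whose parts are full-dimensional.

\begin{prop}\label{prop:regroup}
The vertices of any $r$ nondegenerate $d$-simplices in $\R^d$ can be
regrouped into $r$ nondegenerate $d$-simplices with a common point.
\end{prop}

\begin{proof}
The given grouping is a basic coloring of the system in
$(\R^{d+1})^r$ used for Theorem~\ref{thm:main}. Apply
Proposition~\ref{prop:cover} with $I=\emptyset$ and
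$z=(p_1,\ldots,p_1)$. We get a basic coloring $s$ and $x\geq0$ with
$v_1=\ldots=v_r=v_0+p_1\neq0$. By Lemma~\ref{lem:expand} there is a
coloring $\sigma:[n]\to[r]$ with $D(\sigma)\neq0$ that agrees with $s$
outside $s^{-1}(0)$. Its color classes are $d$-simplices, and the cone
spanned by each of them contains $v_1$.
\end{proof}

The example in Section~\ref{sec:intro} shows that the common point in
Proposition~\ref{prop:regroup} cannot always be chosen in the interior
of the simplices. By Theorem~\ref{thm:main}, this can fail only when
the vertices have a Tverberg partition into $r+1$ parts.

\end{document}
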